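\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uh}{u_{X\cP}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hierarchical error estimation in stochastic Galerkin FEM for parametric elliptic PDEs:\\ removing the saturation assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

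\begin{abstract}
The reliability of hierarchical a posteriori error estimates for stochastic Galerkin finite element approximations has so far rested on a saturation assumption. We remove this assumption for lowest-order approximations of the parametric diffusion problem in two dimensions. For coefficients that are piecewise Lipschitz in space and depend arbitrarily on the parameters, the estimate is reliable up to an oscillation term and a computable tail. The constant is independent of the polynomial spaces and of the number of parameters. We then eliminate both extra terms and prove the saturation property itself on all sufficiently fine quasi-uniform meshes and, for standard classes of data, on locally refined meshes. The detail index sets are explicit for polynomial and log-affine coefficients. Linear convergence of the adaptive algorithm follows. Counterexamples show that the estimate is not reliable for general bounded coefficients, even if the mesh resolves the data exactly.
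\end{abstract}

\noindent\textbf{Key words.} stochastic Galerkin methods, parametric PDEs, a posteriori error estimation, saturation assumption, adaptive methods, non-affine coefficients

\medskip
\noindent\textbf{AMS subject classifications.} 35R60, 65C20, 65N12, 65N15, 65N30

\section{Introduction}

The stochastic Galerkin finite element method (sGFEM) approximates the solution of a parametric PDE in a tensor product $X\otimes P_\cP$ of a finite element space and a polynomial space. Hierarchical error estimates test the residual against two small spaces, $Y\otimes P_\cP$ and $X\otimes P_\cQ$. Here $Y$ contains the details of one mesh refinement and $P_\cQ$ contains finitely many new polynomials. These estimates are cheap, and they predict what each type of enrichment would gain. They bound the true error only if the two enrichments together reduce it by a fixed factor. This is the \emph{saturation assumption}.

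For affine coefficients, hierarchical estimates were analyzed in \cite{BPS,BS}. Bespalov and Xu \cite[Theorem~3.1]{BX} extended the two-sided error bound to all uniformly bounded coefficients, and they chose $\cQ$ heuristically when the coefficient is not a polynomial in the parameters. Saturation is assumed in these works, in the proof of linear convergence in \cite{BPRR}, and in the multilevel theory of \cite{BPR21,BPR22}. A parametric version is still assumed in the recent work \cite{BBFP}. We are not aware of a proof of the saturation property for the hierarchical estimate, even in the affine case. The assumption has been avoided by changing the estimator. The residual estimators in \cite{EGSZ,EH} bound the parametric error by $L^2$-norms of fluxes. The methods in \cite{BEEV,BEV}, which converge with optimal rates, expand the residual in a finite element frame over several levels.

For deterministic problems the situation is well understood. Saturation can fail \cite{BEK}, but D\"orfler and Nochetto \cite{DN} and Carstensen, Gallistl and Gedicke \cite{CGG} proved it up to data oscillation. Two obstacles prevent us from tensorizing these results. First, the hierarchical estimate never tests the residual against the mixed space $Y\otimes P_\cQ$. Second, the residual may have infinitely many polynomial components outside $\cP\cup\cQ$.

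In this paper, we overcome both obstacles for the estimate $\eta$ of \cite{BX}, with linear or bilinear elements. Theorem~\ref{thm:main} bounds the error by $\eta$, an oscillation term and a tail, with no saturation assumption. In particular, the mixed space is controlled by the other two, even across discontinuities of the coefficient. Corollary~\ref{cor:rough} covers coefficients that are merely bounded. Theorem~\ref{thm:exp} shows that two layers of new indices make the tail unnecessary for log-affine coefficients. Theorem~\ref{thm:sat} then establishes the saturation property, and the two-sided bound of \cite{BX} with no extra terms, uniformly in $\cP$. Some restriction on the data is unavoidable: by Theorem~\ref{thm:counter}, $\eta$ can underestimate the error by an arbitrarily large factor for an elementwise constant coefficient that is affine in a single parameter.

Section~\ref{sec:problem} fixes the setting. Section~\ref{sec:est} contains the error analysis and the counterexamples. Detail index sets are treated in section~\ref{sec:detail}, the saturation property in section~\ref{sec:sat}, and the adaptive algorithm in section~\ref{sec:adapt}. Appendix~\ref{app} provides a result on orthogonal polynomials for the log-affine case.

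\section{Parametric diffusion problem}\label{sec:problem}

Let $D\subset\mathbb{R}^2$ be a bounded Lipschitz polygon and $\Gamma=[-1,1]^M$ with $M\in\mathbb{N}\cup\{\infty\}$. Let $\pi=\prod_m\pi_m$ be a product of probability measures that have densities. We write $H=L^2_\pi(\Gamma)$, with inner product $\ip{\cdot}{\cdot}_\pi$, and
\[
V=L^2_\pi(\Gamma;H^1_0(D)),\qquad W=L^2_\pi(\Gamma;L^2(D)),\qquad \norm{v}_V=\norm{\nabla v}_W .
\]
Elements of $V$ and $W$ are also viewed as $H$-valued functions of $x\in D$. Let $f\in H^{-1}(D)$ and let the coefficient $T$ satisfy
\begin{equation}\label{bound}
0<\alpha_{\min}\le T(x,y)\le\alpha_{\max}<\infty\quad\text{a.e. in }D\times\Gamma .
\end{equation}
The weak solution $u\in V$ of $-\nabla\cdot(T\nabla u)=f$ is defined by
\[
B(u,v):=\int_\Gamma\int_D T\,\nabla u\cdot\nabla v\,dx\,d\pi=F(v):=\int_\Gamma\int_D fv\,dx\,d\pi\qquad\forall v\in V .
\]
Replacing $T$ by its mean $t_0(x)=\int_\Gamma T(x,y)\,d\pi$ gives the auxiliary form $B_0$. We fix constants $\lambda,\Lambda>0$ such that the induced norms satisfy
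\[
\lambda\norm{v}_B\le\norm{v}_{B_0}\le\Lambda\norm{v}_B\qquad\forall v\in V .
\]
One can always take $\Lambda=\lambda^{-1}=(\alpha_{\max}/\alpha_{\min})^{1/2}$.

Unless stated otherwise, we also assume that there are a finite union $\Sigma\supseteq\partial D$ of closed line segments and a constant $L\ge0$ such that, for a.e.\ $y$,
\begin{equation}\label{lip}
f\in L^2(D),\qquad T(\cdot,y)\text{ is locally Lipschitz in }D\setminus\Sigma,\qquad |\nabla T|\le LT\ \text{ in }D\setminus\Sigma .
\end{equation}
Thus $T$ may jump across $\Sigma$, and $\nabla T$ always denotes the gradient in $D\setminus\Sigma$. No regularity in $y$ is required.

\section{Galerkin approximation and a posteriori error estimation}\label{sec:est}

\subsection{Galerkin approximation and the hierarchical estimate}

Consider a conforming mesh of $D$ that consists either of triangles or of axis-parallel rectangles. We denote elements by $K$, edges by $E$ and vertices by $z$. The patches $\omega_E$ and $\omega_z$ are the unions of the elements containing $E$ and $z$. The diameters of $K$, $E$, $\omega_z$ are $h_K$, $h_E$, $h_z$, and $h=\max_K h_K$.

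Let $X\subset H^1_0(D)$ be the space of piecewise linear, respectively bilinear, functions, with hat functions $\phi_z$. Let $X^*$ be the same space on the uniformly refined mesh, in which each element is divided into four by its edge midpoints. Then $X^*=X\oplus Y$, where $Y$ is spanned by the set $\cB$ of fine hat functions at the new interior nodes. The set $\cB$ contains one function $b_E$ for each interior edge and, for rectangles, one function $b_K$ for each element.

Let $\{p_\alpha\}$ be the orthonormal basis of $H$ of product polynomials, indexed by finitely supported multi-indices. For a finite index set $\cS$, let $P_\cS=\operatorname{span}\{p_\alpha;\ \alpha\in\cS\}$ and let $\Pi_\cS$ be the orthogonal projection onto $P_\cS$. Throughout, $\cP$ and $\cQ$ are disjoint finite index sets with $0\in\cP$. We set
\[
V_{X\cP}=X\otimes P_\cP,\quad V_{Y\cP}=Y\otimes P_\cP,\quad V_{X\cQ}=X\otimes P_\cQ,\quad V^*=V_{X\cP}\oplus V_{Y\cP}\oplus V_{X\cQ}.
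\]
Let $\uh\in V_{X\cP}$ and $u^*\in V^*$ be the Galerkin approximations of $u$. Put $e=u-\uh$ and
\[
R(v)=F(v)-B(\uh,v),\qquad \norm{R}_{U'}=\sup_{0\ne v\in U}R(v)/\norm{v}_B\quad\text{for subspaces }U\subseteq V .
\]
The estimators $e_{Y\cP}\in V_{Y\cP}$ and $e_{X\cQ}\in V_{X\cQ}$ are the representers of $R$ in these two spaces with respect to $B_0$. The hierarchical estimate is
\[
\eta=\big(\norm{e_{Y\cP}}_{B_0}^2+\norm{e_{X\cQ}}_{B_0}^2\big)^{1/2}.
\]
The saturation assumption states that, for some $\beta<1$,
\begin{equation}\label{sat}
\norm{u-u^*}_B\le\beta\norm{u-\uh}_B .
\end{equation}
Under this assumption, \cite[Theorem~3.1]{BX} gives
$\lambda\eta\le\norm{e}_B\le\Lambda(1-\beta^2)^{-1/2}(1-\kappa_2^2)^{-1/2}\eta$,
where $\kappa_2$ is the strengthened Cauchy--Schwarz constant of $V_{X\cP}$ and $V_{Y\cP}$.

The lower bound does not need \eqref{sat}. Indeed, $v=e_{Y\cP}+e_{X\cQ}$ satisfies $R(v)=\eta^2=\norm{v}_{B_0}^2$. Together with Galerkin orthogonality, this yields
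\begin{equation}\label{lower}
\lambda^2\eta^2\le\norm{R}_{(V^*)'}^2=\norm{u^*-\uh}_B^2=\norm{e}_B^2-\norm{u-u^*}_B^2 .
\end{equation}

\subsection{Admissible meshes, oscillation and tail}

Suppose that $\Sigma$ is a union of edges. A vertex or an edge is \emph{regular} if it is not contained in $\Sigma$. An interior edge contained in $\Sigma$ is an \emph{interface edge}. Given $\gamma\ge1$, we call the mesh \emph{admissible} if $h_K^2\le\gamma|K|$ for all $K$ and the following conditions hold.
\begin{itemize}
\item[(M1)] Every element can be reached from an element with a regular vertex by crossing at most $\gamma$ regular edges. For rectangles, every regular edge also has a regular endpoint.
\item[(M2)] Every interface edge belongs to a run of three consecutive collinear interface edges such that all other edges at the two inner vertices of the run are regular.
\end{itemize}
For example, let $\Sigma$ consist of edges of some coarse mesh. Then all its uniform refinements from the second one on are admissible, and $\gamma$ depends only on the shape of the coarse elements. Indeed, each coarse edge is divided into at least four edges. Each fine element has a vertex inside its coarse element or is a corner triangle adjacent to such an element.

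Let $\rho\ge1$ bound the \emph{local} contrast of $T$:
\[
\operatorname*{ess\,sup}_{\omega_z}T(\cdot,y)\le\rho\,\operatorname*{ess\,inf}_{\omega_z}T(\cdot,y)\quad\text{for all vertices $z$ and a.e. }y .
\]
One can always take $\rho=\alpha_{\max}/\alpha_{\min}$, and $\rho=e^{2Lh}$ if $\Sigma=\partial D$. In this section, the constants hidden in $\lesssim$ and $\simeq$ depend only on $\gamma$ and $\rho$. For a union $G$ of elements or of edges, we use the weighted norm
\[
\norm{v}_G^2=\int_G\int_\Gamma|v|^2\,T^{-1}\,d\pi ,
\]
where $T$ on an interface edge is the average of its two traces.

For $w\in V_{X\cP}$, define the element residual and the jumps on interior edges by
\[
r=f+\nabla T\cdot\nabla w,\qquad j=\partial_{n_+}w_++\partial_{n_-}w_-,\qquad J=T_+\partial_{n_+}w_++T_-\partial_{n_-}w_- .
\]
Here $\pm$ refers to the two adjacent elements and $n_\pm$ are their outward normals. On regular edges $J=Tj$. Since $\Delta w=0$ in each element, the residual of $w$ is
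\begin{equation}\label{rep}
R(v)=F(v)-B(w,v)=\int_D\ip{r}{v}_\pi-\sum_E\int_E\ip{J}{v}_\pi .
\end{equation}
Sums over $E$ run over interior edges. With $r_E(y)$ the mean of $r(\cdot,y)$ over $\omega_E$, we set
\begin{gather*}
\res^2=\sum_Kh_K^2\norm{r}_K^2+\sum_Eh_E\norm{J}_E^2,\qquad \osc^2=\sum_E\osc_E^2,\\
\osc_E^2=\begin{cases}h_E^2\norm{r-r_E}_{\omega_E}^2+L^2h_E^3\norm{J}_E^2&\text{for regular edges},\\[2pt]
L^2h_E^2\norm{T\nabla w}_{\omega_E}^2&\text{for interface edges}.\end{cases}
\end{gather*}
Unless $w$ is specified, these quantities refer to $w=\uh$. If $T(\cdot,y)$ and $f$ are constant on the components of $D\setminus\Sigma$, we take $L=0$, and then $\osc=0$. Finally, the \emph{tail} is
\[
\tau=\norm{t_0^{-1/2}(1-\Pi_{\cP\cup\cQ})(T\nabla\uh)}_W .
\]
It is a flux norm of the kind used in \cite{EGSZ,EH}, but it involves only the indices outside $\cP\cup\cQ$.

\subsection{A posteriori error estimation}

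We start with a deterministic lemma. For an interior vertex $z$, let $\cB_z\subseteq\cB$ consist of the functions $b_E$ and $b_K$ with $z\in E$ and $z\in K$. For triangles, the test function in the proof follows the idea of \cite{DN,CGG}.

\begin{lemma}\label{lem:scalar}
Let $z$ be an interior vertex, let $c\in\mathbb{R}$, and let $j$ be the jump of the normal derivative of some $w\in X$. Put $S(b)=c\int_{\omega_z}b-\sum_{E\ni z}\int_Ejb$. Then
\[
h_z^4c^2+h_z\sum_{E\ni z}\int_Ej^2\lesssim s^2:=S(\phi_z)^2+\sum_{b\in\cB_z}S(b)^2 .
\]
\end{lemma}

\begin{proof}
\emph{Triangles.} Here $j$ is constant on each edge. The function $b=\sum_{E\ni z}b_E-\phi_z$ has zero mean on every edge. Its integral over $K\subset\omega_z$ is $2|K|/4-|K|/3=|K|/6$. Hence $S(b)=c|\omega_z|/6$, and $h_z^2|c|\lesssim s$. The value of $S(b_E)$ then gives $h_z|j|\lesssim s$ on $E$.

\emph{Rectangles.} From $S(b_K)=c|K|/4$ we get $h_z^2|c|\lesssim s$. The jump $j$ is affine on each edge, so $S(b_E)$ gives $h_z|j(m_E)|\lesssim s$ at the midpoint $m_E$. Moreover, $j$ is continuous at $z$ along the vertical line and along the horizontal line through $z$. Denote these two values at $z$ by $j_1$ and $j_2$.

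Let $d_{NE},d_{NW},d_{SW},d_{SE}$ be the values of $\partial_1\partial_2w$ on the four rectangles around $z$. The slopes of $j$ on the two vertical edges, taken in the direction away from $z$, add up to $d_{NW}+d_{SE}-d_{NE}-d_{SW}$. The same is true for the two horizontal edges. Thus
\[
\sum_{E\ni z\text{ vertical}}\frac{j(m_E)-j_1}{h_E}=\sum_{E\ni z\text{ horizontal}}\frac{j(m_E)-j_2}{h_E}.
\]
Also, $\int_Ej\phi_z=h_E\big(j|_E(z)/6+j(m_E)/3\big)$. The last display and the value of $S(\phi_z)$ therefore give
\[
h_z|A_1j_1-A_2j_2|+h_z|A_3j_1+A_4j_2|\lesssim s
\]
with positive numbers $A_i\simeq1$. Since $A_1A_4+A_2A_3\simeq1$, we get $h_z(|j_1|+|j_2|)\lesssim s$. Hence $h_z|j|\lesssim s$ on all four edges.
\end{proof}

The next lemma is the core of the analysis. Define
\[
\xi_b=\norm{R}_{(b\otimes P_\cP)'},\quad \zeta_z=\norm{R}_{(\phi_z\otimes H)'},\qquad
\xi^2=\sum_{b\in\cB}\xi_b^2,\quad\zeta^2=\sum_{z\text{ interior}}\zeta_z^2 .
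\]
The fine functions $b$ are paired only with $P_\cP$, whereas $\res$ contains all polynomial components of $r$ and $J$.

\begin{lemma}\label{lem:key}
On an admissible mesh, every $w\in V_{X\cP}$ satisfies $\res\lesssim\xi+\zeta+\osc$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (regular vertices).} Let $z$ be regular and put
\[
\delta_z^2=\zeta_z^2+\sum_{b\in\cB_z}\xi_b^2+\sum_{E\ni z}\osc_E^2 .
\]
We claim that
\begin{equation}\label{patch}
h_z^2\norm{r}_{\omega_z}^2+h_z\sum_{E\ni z}\norm{J}_E^2\lesssim\delta_z^2 .
\end{equation}
Let $T_z=T(z,\cdot)$. We equip $H$ with the inner product $\ip{p}{q}_z=\ip{T_zp}{q}_\pi$ and its norm $|\cdot|_z$. Let $\bar r=r_{E_0}$ for some edge $E_0\ni z$. The patches of consecutive edges around $z$ overlap in an element, so $h_z\norm{r-\bar r}_{\omega_z}\lesssim\delta_z$. Put $c=\bar r/T_z\in H$ and define $S(b)\in H$ by the formula in Lemma~\ref{lem:scalar}. For $b\in\cB_z\cup\{\phi_z\}$ and $p\in H$, \eqref{rep} gives
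\[
R(bp)-\ip{S(b)}{p}_z=\int_{\omega_z}\ip{r-\bar r}{p}_\pi\,b-\sum_{E\ni z}\int_E\ip{(1-T_z/T)J}{p}_\pi\,b .
\]
Since $|1-T_z/T|\le\rho Lh_E$ on $E$, the modulus of the right-hand side is $\lesssim\delta_z|p|_z$. Also $\norm{bp}_B\lesssim|p|_z$. Hence
\begin{equation}\label{tests}
|\ip{S(b)}{p}_z|\lesssim\delta_z|p|_z\qquad\text{if }\ b=\phi_z,\ p\in H,\quad\text{or}\quad b\in\cB_z,\ p\in P_\cP .
\end{equation}

Split $c=c'+c''$, where $c'\in P_\cP$ and $c''$ is orthogonal to $P_\cP$ with respect to $\ip{\cdot}{\cdot}_z$. The decisive fact is that $j$, unlike $J$, takes its values in $P_\cP$. Therefore $\ip{S(\phi_z)}{c''}_z=|c''|_z^2\int_{\omega_z}\phi_z$, and \eqref{tests} gives $h_z^2|c''|_z\lesssim\delta_z$.

Next, let $\{q_i\}$ be a basis of $P_\cP$ that is orthonormal for $\ip{\cdot}{\cdot}_z$. We apply Lemma~\ref{lem:scalar} to $\ip{c}{q_i}_z\in\mathbb{R}$ and $\ip{w}{q_i}_z\in X$, and sum over $i$. This gives
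\[
h_z^4|c'|_z^2+h_z\sum_{E\ni z}\int_E|j|_z^2
\lesssim\sum_{b\in\cB_z\cup\{\phi_z\}}\ \sup_{0\ne p\in P_\cP}\frac{\ip{S(b)}{p}_z^2}{|p|_z^2}\lesssim\delta_z^2 .
\]
Since $\norm{\bar r}_{\omega_z}\simeq h_z|c|_z$ and $\norm{J}_E^2\simeq\int_E|j|_z^2$, the claim \eqref{patch} follows.

\textbf{Step 2 (all elements and regular edges).} If $K$ and $K'$ share a regular edge $E$, then
\[
\norm{r}_K\lesssim\norm{r}_{K'}+\norm{r-r_E}_{\omega_E}.
\]
The chains in (M1) have bounded length and hence bounded overlap. So \eqref{patch} gives $\sum_Kh_K^2\norm{r}_K^2\lesssim\xi^2+\zeta^2+\osc^2$.

For rectangles, \eqref{patch} covers every regular edge, by (M1). For triangles, $j|_E$ is a fixed element of $P_\cP$. On a regular edge $E$, we test \eqref{rep} with $v=b_E\,j|_E$. Since $\int_E\ip{J}{v}_\pi\simeq\norm{J}_E^2$ and $\norm{v}_B\simeq h_E^{-1/2}\norm{J}_E$, we get $h_E^{1/2}\norm{J}_E\lesssim\xi_{b_E}+h_E\norm{r}_{\omega_E}$. In both cases,
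\begin{equation}\label{regular}
\sum_Kh_K^2\norm{r}_K^2+\sum_{E\text{ regular}}h_E\norm{J}_E^2\lesssim\xi^2+\zeta^2+\osc^2 .
\end{equation}

\textbf{Step 3 (interface edges).} Let $G=E_1\cup E_2\cup E_3$ be a run as in (M2), with length $\ell$ and inner vertices $z_1,z_2$. Let $\mathcal{E}$ be the set of regular edges at $z_1$ or $z_2$, and put
\[
\delta_G=\sum_{i=1}^2\big(\zeta_{z_i}+\ell\norm{r}_{\omega_{z_i}}\big)+\ell^{1/2}\sum_{E\in\mathcal{E}}\norm{J}_E+\sum_{i=1}^3\osc_{E_i}.
\]
We first show that $J$ is close to a single affine function on $G$. Let $g_\pm=\partial_{n_\pm}w_\pm$ on $G$, and let $\tilde g_\pm$ be the affine extension of $g_\pm|_{E_2}$ to $G$. For triangles, the jump of $g_\pm$ at $z_i$ is bounded by the sum of $|j|$ over the regular edges at $z_i$. For rectangles, $g_\pm$ is continuous at $z_i$. Its slope changes there, up to sign, by the slope of $j$ on the perpendicular edge on that side. In both cases, for every $y$,
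\[
\int_G|g_\pm-\tilde g_\pm|^2\lesssim\sum_{E\in\mathcal{E}}\int_Ej^2 .
\]
The traces $T_\pm$ are continuous along $G$, and $|T_\pm-T_\pm(z_1,\cdot)|\lesssim L\ell\,T_\pm$. Define the affine function $\tilde J=\sum_\pm T_\pm(z_1,\cdot)\tilde g_\pm$. The last two bounds and an inverse inequality for $\nabla w$ give
\begin{equation}\label{affine}
\ell^{1/2}\norm{J-\tilde J}_G\lesssim\delta_G .
\end{equation}

Put $T_G=T_+(z_1,\cdot)$, $|p|_*^2=\int_\Gamma p^2T_G^{-1}d\pi$ and $m_i=\int_GJ\phi_{z_i}\in H$. Testing \eqref{rep} with $\phi_{z_i}m_i/T_G$ gives $|m_i|_*\lesssim\delta_G$. By \eqref{affine}, the same bound holds for
\[
\int_G\tilde J\phi_{z_i}=\tilde J(x_i)\int_G\phi_{z_i},
\]
where $x_i\in G$ is the centre of mass of $\phi_{z_i}|_G$. Since $|x_1-x_2|=\ell/3$ and $\tilde J$ is affine, we get $\ell^{1/2}\norm{\tilde J}_G\lesssim\delta_G$. Hence $\ell^{1/2}\norm{J}_G\lesssim\delta_G$. Summing over the runs and using \eqref{regular} completes the proof.
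\end{proof}

Let $I\colon H_0^1(D)\to X$ be a linear quasi-interpolation operator with the standard property
\[
\norm{\nabla Iv}_{L^2(K)}+h_K^{-1}\norm{v-Iv}_{L^2(K)}+h_K^{-1/2}\norm{v-Iv}_{L^2(\partial K)}\lesssim\norm{\nabla v}_{L^2(\tilde\omega_K)},
\]
where $\tilde\omega_K$ is the union of the elements that meet $K$ (see \cite[Chapter~3]{Ver}). We apply $I$ for each $y$. Since $T(\cdot,y)$ varies on $\tilde\omega_K$ by at most a factor $\rho^2$, \eqref{rep} gives
\begin{equation}\label{interp}
\norm{Iv}_B\lesssim\norm{v}_B,\qquad|R(v-Iv)|\lesssim\res\,\norm{v}_B\qquad\forall v\in V .
\end{equation}
Next, choose $v_b\in b\otimes P_\cP$ with $R(v_b)=\norm{v_b}_B^2=\xi_b^2$. At most five of these functions are nonzero on any element. Thus $R(\sum_bv_b)=\xi^2$ and $\norm{\sum_bv_b}_B^2\le5\xi^2$. Arguing in the same way for $\zeta$, we obtain
\begin{equation}\label{overlap}
\xi\le\sqrt5\,\norm{R}_{V_{Y\cP}'},\qquad\zeta\le2\norm{R}_{(X\otimes H)'} .
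\end{equation}
Lemma~\ref{lem:key}, \eqref{interp} and \eqref{overlap} show that the residual of every $w\in V_{X\cP}$ satisfies
\begin{equation}\label{core}
\norm{R}_{V'}+\res\lesssim\norm{R}_{V_{Y\cP}'}+\norm{R}_{(X\otimes H)'}+\osc .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{bound} and \eqref{lip}, and let the mesh be admissible. Then, for all $\cP$ and $\cQ$,
\[
\lambda\eta\le\norm{u-\uh}_B\le\norm{u-\uh}_B+\res\le C_\star\big(\Lambda\eta+\Lambda\tau+\osc\big).
\]
The constant $C_\star$ depends only on $\gamma$ and $\rho$. In particular, it is independent of $\cP$, $\cQ$, $M$ and $\pi$.
\end{theorem}

\begin{proof}
The lower bound is contained in \eqref{lower}. We have $\norm{R}_{V'}=\norm{e}_B$ and $\norm{R}_{V_{Y\cP}'}\le\Lambda\eta$. For $v\in X\otimes H$, the splitting $v=\Pi_\cP v+\Pi_\cQ v+v'$ is $B_0$-orthogonal. Here $R(\Pi_\cP v)=0$, and $F(v')=0$ because $0\in\cP$. Hence
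\[
R(v)=B_0(e_{X\cQ},\Pi_\cQ v)-B(\uh,v')\le(\eta+\tau)\norm{v}_{B_0}\le\Lambda(\eta+\tau)\norm{v}_B .
\]
Now apply \eqref{core}.
\end{proof}

The constant does not depend on the number of components of $D\setminus\Sigma$. This allows us to return to the general data of \cite{BX}.

\begin{corollary}\label{cor:rough}
Assume only \eqref{bound} and $f\in H^{-1}(D)$. Let $\Sigma$ be any set for which the mesh is admissible. Let $\bar T(\cdot,y)$ and $\bar f$ be constant on each component of $D\setminus\Sigma$, with $\bar T$ satisfying \eqref{bound}. Then
\[
\norm{u-\uh}_B\le C\big(\eta+\tau+\norm{(T-\bar T)\nabla\uh}_W+\norm{f-\bar f}_{H^{-1}(D)}\big),
\]
where $C$ depends only on $\gamma$, $\alpha_{\min}$ and $\alpha_{\max}$.
\end{corollary}

\begin{proof}
Let $\bar R$ be the residual of $w=\uh$ for the data $\bar T,\bar f$. It satisfies \eqref{core} with $\osc=0$, and the energy norms of $T$ and $\bar T$ are equivalent. The dual norm of $R-\bar R$ with respect to $\norm{\cdot}_V$ is bounded by the sum of the last two terms in the claim. The bounds for $\norm{R}_{V_{Y\cP}'}$ and $\norm{R}_{(X\otimes H)'}$ in the preceding proof did not use \eqref{lip}. The triangle inequality gives the result.
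\end{proof}

\begin{remark}
The choice of $B_0$ is not restrictive. For any auxiliary form with equivalence constants $\tilde\lambda,\tilde\Lambda$, the corresponding estimate $\tilde\eta$ satisfies
$\tilde\lambda\tilde\eta\le(\norm{R}_{V_{Y\cP}'}^2+\norm{R}_{V_{X\cQ}'}^2)^{1/2}\le\tilde\Lambda\tilde\eta$.
All such estimates are therefore equivalent.
\end{remark}

\begin{remark}
Suppose that $X^*$ is obtained by three bisections of each triangle, as in \cite{BPRR}. Then $\int_Kb_E$ equals $|K|/3$ for the edge bisected first and $|K|/6$ for the other two. The proof of Lemma~\ref{lem:scalar} still works unless $z$ is opposite to the first bisected edge in every triangle of $\omega_z$. Our upper bounds remain valid if such vertices are not counted as regular in \textup{(M1)}.
\end{remark}

\subsection{Counterexamples}

The oscillation cannot be omitted from Theorem~\ref{thm:main}: if $f\ne0$ is $L^2$-orthogonal to $X^*$, then $\uh=0$ and $\eta=\tau=0$. The next result shows that admissibility and the tail cannot be omitted either. In part (a), the data are elementwise constant, and $\tau=0$ once $\cQ$ contains the index $(1,0,\dots)$.

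\begin{theorem}\label{thm:counter}
Let $D=(0,1)^2$, $f=1$ and $\cP=\{0\}$. Let $\pi_1$ be uniform and let $\cQ$ be any finite detail index set. Divide $D$ into $n^2$ equal squares and cut each along its diagonal of positive slope. Let either
\begin{itemize}
\item[\textup{(a)}] $T=1+\frac12\chi_n(x)y_1$, where $\chi_n=1$ on the lower and $\chi_n=-1$ on the upper triangles; or
\item[\textup{(b)}] $T=1+\frac12L_N(y_1)$, where $L_N$ is the Legendre polynomial with $L_N(1)=1$, and $N>\mu_1$ for all $\mu\in\cP\cup\cQ$.
\end{itemize}
Then, as $n\to\infty$,
\[
\eta=O(1/n),\qquad\liminf\norm{e}_B>0,\qquad\norm{u-u^*}_B/\norm{e}_B\to1 .
\]
\end{theorem}

\begin{proof}
In both cases $1/2\le T\le3/2$ and $t_0=1$. So $\uh=U_n$ is the Galerkin approximation in $X$ of the solution $U\in H^2(D)\cap H_0^1(D)$ of $-\Delta U=1$.

We claim that $R$ vanishes on $V_{X\cQ}$. In case (b) this follows from orthogonality in $H$. In case (a) it suffices to show that $\int_D\chi_n\nabla U_n\cdot\nabla v=0$ for $v\in X$. On each triangle, $\partial_1U_n\,\partial_1v$ is determined by the traces on the horizontal edge, and it is zero if that edge lies in $\partial D$. Each interior horizontal edge is shared by two triangles with opposite values of $\chi_n$, so these contributions cancel. The same argument applies to $\partial_2$ and the vertical edges.

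Consequently, $|R(v)|=|R(\Pi_\cP v)|\le\norm{\nabla(U-U_n)}_{L^2(D)}\norm{v}_V$ for $v\in V^*$. Thus $\norm{R}_{(V^*)'}=O(1/n)$. By \eqref{lower}, it remains to bound $\norm{e}_B=\norm{R}_{V'}$ from below.

In case (b), $R(UL_N)\to-\frac12\norm{L_N}_H^2\norm{\nabla U}_{L^2(D)}^2\neq0$.

In case (a), choose $\psi\in C_c^\infty(D)$ with $\int_D\psi\,\partial_1U\ne0$. Let $\vartheta$ be the $1$-periodic function equal to $s^2-s$ on $[0,1]$, and put $v_n=n^{-1}\psi(x)\vartheta(nx_1)$. These functions are bounded in $H_0^1(D)$. The mean of $\chi_n\vartheta'(nx_1)$ over each square is $\int_0^1(2s-1)^2ds=1/3$. So $\chi_n\nabla v_n$ converges weakly in $L^2$ to $(\psi/3,0)$, and
\[
R(v_ny_1)=-\frac16\int_D\chi_n\nabla U_n\cdot\nabla v_n\to-\frac1{18}\int_D\psi\,\partial_1U\ne0 .\qedhere
\]
\end{proof}

\section{Detail index sets}\label{sec:detail}

We now choose $\cQ$ so that the tail can be dropped. Following \cite{BX}, let $\cN(\cP,\mathcal{J})$ be the set of indices $\mu$ for which there are $\alpha\in\cP$ and $\alpha'\in\mathcal{J}$ with $|\alpha_m-\alpha'_m|\le\mu_m\le\alpha_m+\alpha'_m$ for all $m$. For finite $M$, let $\cP_{M,d}$ be the set of indices of total degree at most $d$. Let $\overline\cP=\{\nu;\ \nu\le\alpha\text{ for some }\alpha\in\cP\}$ be the downward closure of $\cP$. We consider three rules.
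\begin{itemize}
\item[(Q1)] $T=\sum_{\alpha\in\mathcal{J}}t_\alpha(x)p_\alpha(y)$ with $\mathcal{J}$ finite, and $\cP\cup\cQ\supseteq\cN(\cP,\mathcal{J})$.
\item[(Q2)] $T=\exp\big(a_0(x)+\sum_{m=1}^Ma_m(x)y_m\big)$ with $M<\infty$ and $a_1,\dots,a_M\in W^{1,\infty}(D)$, and $\cP\cup\cQ\supseteq\overline\cP+\cP_{M,2}$.
\item[(Q3)] $\tau\le\eta+\osc$, with no condition on the form of $T$ or on $M$.
\end{itemize}

\subsection{Polynomial and generic coefficients}

Under (Q1), $T\nabla\uh$ takes its values in $P_{\cP\cup\cQ}$, so $\tau=0$. Thus (Q1) is a special case of (Q3).

Rule (Q3) can be checked a posteriori, because Parseval's identity gives
\[
\tau^2=\int_Dt_0^{-1}\Big(\int_\Gamma T^2|\nabla\uh|^2d\pi-\sum_{\mu\in\cP\cup\cQ}|\ip{T\nabla\uh}{p_\mu}_\pi|^2\Big)dx .
\]
This involves only finitely many polynomial coefficients of $T$ and $T^2$. On an admissible mesh, the rule can always be met unless $e=0$. Indeed, let $\cQ$ increase through finite sets that exhaust the complement of $\cP$. Then $\tau\to0$, while $\eta+\osc$ is nondecreasing and has a positive limit by Theorem~\ref{thm:main}.

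\subsection{Log-affine coefficients}

Under (Q2) the tail does not vanish, and we bypass it. We use the fact that the equation divided by $T$ has coefficients that are affine in $y$. This was exploited in \cite{UEE} to design solvers. The division creates the right-hand side $f/T$, which has infinitely many polynomial components and is handled by Lemma~\ref{lem:K}.

\begin{theorem}\label{thm:exp}
Assume \eqref{bound}, \eqref{lip} and \textup{(Q2)}, and let $\sum_{m=1}^M\norm{a_m}_{W^{1,\infty}(D)}\le A$. There are $h_1,C_1>0$, depending only on $A$, $\gamma$, $\alpha_{\min}$, $\alpha_{\max}$ and $D$, such that
\[
\norm{u-\uh}_B+\res\le C_1(\eta+\osc)
\]
on every admissible mesh with $h\le h_1$.
\end{theorem}

\begin{proof}
The hidden constants in this proof depend on the quantities listed in the statement.

\textbf{Step 1.} Apply Lemma~\ref{lem:K} with $\cS=\overline\cP+\cP_{M,1}$, and put $\cK_x=\cK(a_1(x),\dots,a_M(x))$. These operators map $H$ into $P_{\cP\cup\cQ}$, and they are uniformly bounded and Lipschitz in $x$. For $v\in V$, let $(\cK v)(x)=\cK_xv(x)$. The product rule and Friedrichs' inequality give $\norm{\cK v}_B\lesssim\norm{v}_B$. We claim that
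\begin{equation}\label{identity}
R(v)=R(\cK v)\qquad\forall v\in V .
\end{equation}
Let $d=v-\cK v$ and $\tilde a=\sum_{m=1}^Ma_my_m$. By \eqref{Kprop}, $F(d)=0$, and the values of $e^{\tilde a}d$ are orthogonal to $P_\cS$. Hence so are the values of its gradient. Now
\[
T\nabla\uh\cdot\nabla d=e^{a_0}\big[\nabla\uh\cdot\nabla(e^{\tilde a}d)-(\nabla\tilde a\cdot\nabla\uh)\,e^{\tilde a}d\big].
\]
Both $\nabla\uh$ and $\nabla\tilde a\cdot\nabla\uh$ take their values in $P_\cS$. So the integral over $\Gamma$ vanishes, which proves \eqref{identity}.

\textbf{Step 2.} Let $U=X\otimes P_{\cP\cup\cQ}$. As in the proof of Theorem~\ref{thm:main}, $\norm{R}_{U'}\lesssim\eta$. Since $I\cK v\in U$, it follows from \eqref{identity} and \eqref{interp} that
\begin{equation}\label{exp1}
\norm{e}_B\lesssim\eta+\res .
\end{equation}

\textbf{Step 3.} For an interior vertex $z$ and $p\in H$, \eqref{identity} gives
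\[
R(\phi_zp)=R(\phi_z\cK_zp)+B\big(e,\phi_z(\cK-\cK_z)p\big).
\]
Here $\norm{\phi_zp}_B\simeq\norm{p}_H$ and $\norm{\phi_z(\cK-\cK_z)p}_V\lesssim h\norm{p}_H$. Therefore
\[
\zeta_z\lesssim\norm{R}_{(\phi_z\otimes P_{\cP\cup\cQ})'}+h\norm{\nabla e}_{\omega_z}.
\]
Summing as in \eqref{overlap} yields $\zeta\lesssim\norm{R}_{U'}+h\norm{e}_B$. Lemma~\ref{lem:key} now gives $\res\lesssim\eta+\osc+h\norm{e}_B$. We combine this with \eqref{exp1} and absorb the last term for small $h$.
\end{proof}

\begin{remark}\label{rem:heur}
The heuristic choice in \cite[section~6]{BX} is $\cQ=\cN(\cP,\cN(\cP,\cP))\setminus\cP$. We have $\cN(\cP,\cP)\supseteq\overline\cP$, and $\cN(\cP,\mathcal{J})\supseteq\cP+\mathcal{J}$ for every $\mathcal{J}$. Hence this choice satisfies the inclusion in \textup{(Q2)} whenever $\cP\supseteq\cP_{M,2}$. It also does so whenever $\cP$ is downward closed and contains $\cP_{M,1}$.
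\end{remark}

\section{The saturation property}\label{sec:sat}

It remains to absorb the oscillation, uniformly in $\cP$. We fix $\gamma$ and data $T,f,\Sigma$ satisfying \eqref{bound} and \eqref{lip}. We consider admissible meshes in any one of three settings.
\begin{itemize}
\item[(S1)] $T(\cdot,y)$ and $f$ are constant on each component of $D\setminus\Sigma$.
\item[(S2)] The meshes are quasi-uniform: $h\le\gamma\min_Kh_K$.
\item[(S3)] The meshes are triangular, $\Sigma=\partial D$, and $f\in C(\overline D)$ has no zeros. Moreover, $M<\infty$, the origin lies in the support of $\pi$, and $T=\Phi(a)$ with $a=a_0+\sum_{m=1}^Ma_m(x)y_m$. Here $a_0$ is constant, $a_m\in C^2(\overline D)$, and $\Phi\in C^2$ has a nonvanishing derivative on $a(\overline D\times\Gamma)$.
\end{itemize}
Setting (S2) puts no further condition on the data. Settings (S1) and (S3) allow local refinement, also on nonconvex domains. Setting (S3) contains all test data in \cite{BX} that satisfy \eqref{bound}.

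\begin{lemma}\label{lem:osc}
In each of these settings, $\osc\le\varepsilon(h)(\norm{e}_B+\res)$. Here $\varepsilon(h)\to0$ as $h\to0$, and $\varepsilon$ does not depend on $\cP$ or on the particular mesh.
\end{lemma}

\begin{proof}
If (S1) holds or $f=0$, then $\osc=0$. Otherwise, let $g=f+\nabla T\cdot\nabla u\in W$. In this proof the hidden constants may depend on the data, and $o(1)$ is uniform in $\cP$ and the mesh. Since $r-g=-\nabla T\cdot\nabla e$,
\begin{equation}\label{g}
\Big(\sum_Kh_K^2\norm{g}_K^2\Big)^{1/2}\lesssim\res+h\norm{e}_B .
\end{equation}

\textbf{Step 1 (setting (S2)).} We first show that $g\ne0$. Otherwise, for a.e.\ $y$, the function $u(\cdot,y)\in H_0^1(D)$ would solve $-\nabla\cdot(T\nabla u)+\nabla T\cdot\nabla u=0$. This equation is uniformly elliptic, with bounded coefficients and no zeroth-order term. The weak maximum principle \cite[Theorem~8.1]{GT} would give $u=0$, and hence $f=0$. Thus \eqref{g} and quasi-uniformity yield $h\lesssim\res+\norm{e}_B$.

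Replacing $r$ by $g$ and $\nabla\uh$ by $\nabla u$ in the definition of $\osc$, we obtain
\[
\osc\lesssim h(\norm{e}_B+\res)+h\Big(\sum_{E\text{ regular}}\norm{g-g_E}_{\omega_E}^2+\sum_{E\text{ interface}}\norm{\nabla u}_{\omega_E}^2\Big)^{1/2},
\]
where $g_E$ is the mean of $g$ over $\omega_E$. The first sum is $o(1)$ because $C(\overline D;H)$ is dense in $W$ and the patches have bounded overlap. The second is $o(1)$ because its patches lie within distance $h$ of $\Sigma$. This proves the lemma in setting (S2).

\textbf{Step 2 (setting (S3): a lower bound for $g$).} We show that
\begin{equation}\label{nondeg}
\norm{g(x,\cdot)}_H\gtrsim1\quad\text{for a.e. }x\in D .
\end{equation}
We use the following regularity result \cite[section~4.4]{Gri}. There are an exponent $p_0\in(2,4]$ and functions $s_i\in W^{1,4}(D)\cap C^\infty(D)$, one for each re-entrant corner, with this property. For $p\in\{2,p_0\}$, every $v\in H_0^1(D)$ with $\Delta v\in L^p(D)$ splits linearly as $v=v_0+\sum_ik_is_i$, where
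\[
\norm{v_0}_{W^{2,p}(D)}+\sum_i|k_i|\lesssim\norm{\Delta v}_{L^p(D)} .
\]

The functions $-\Delta u(\cdot,y)=g/T$ are bounded in $L^2(D)$ uniformly in $y$. The case $p=2$ shows that $\nabla u$, and hence $g$, is uniformly bounded in $L^4(D)$. The case $p=p_0$ then gives $u=u_0+\sum_ik_i(y)s_i(x)$ with $\nabla u_0$ and $k_i$ uniformly bounded. Since $\nabla T=\Phi'(a)\sum_my_m\nabla a_m$, we have, uniformly in $x$,
\[
g(x,y)=f(x)+O(|y|)+\Phi'(a(x,y))\,w_x(y).
\]
Here $w_x$ lies in the fixed finite-dimensional subspace of $H$ spanned by the functions $k_i(y)y_m$. By equivalence of norms on this subspace, $|w_x(y)|\lesssim\norm{w_x}_H|y|$ for a.e.\ $y$.

Since $|\Phi'(a)|\simeq1$, there is a constant $C_0$ such that $\norm{w_x}_H\ge C_0$ implies $\norm{g(x,\cdot)}_H\ge1$. If $\norm{w_x}_H<C_0$, then $|g(x,y)-f(x)|\lesssim|y|$. In that case $|g(x,\cdot)|\ge\frac12\min|f|$ on a fixed neighbourhood of the origin, which has positive measure. This proves \eqref{nondeg}.

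\textbf{Step 3 (setting (S3): conclusion).} By \eqref{g} and \eqref{nondeg},
\begin{equation}\label{h4}
\Big(\sum_Kh_K^4\Big)^{1/2}\lesssim\res+\norm{e}_B .
\end{equation}
On $\omega_E$, the gradient $\nabla\uh$ takes two values, whose difference has modulus $|j|$. The function $f$ is uniformly continuous, and $\nabla T$ is Lipschitz in $x$ uniformly in $y$. Therefore
\[
h_E\norm{r-r_E}_{\omega_E}\lesssim h_E^2\big(o(1)+\norm{\nabla u}_{\omega_E}+\norm{\nabla e}_{\omega_E}\big)+h_E^{3/2}\norm{J}_E .
\]
By absolute continuity of the integral, $\max_E\norm{\nabla u}_{\omega_E}=o(1)$. Summing over $E$ gives
\[
\osc\lesssim o(1)\Big(\sum_Kh_K^4\Big)^{1/2}+h(\norm{e}_B+\res),
\]
and \eqref{h4} completes the proof.
\end{proof}

\begin{theorem}\label{thm:sat}
Assume \eqref{bound}, \eqref{lip} and one of \textup{(S1)--(S3)}. There are $h_0>0$, $C>0$ and $\beta<1$ with the following property. For every admissible mesh in that setting with $h\le h_0$, every finite $\cP\ni0$, and every $\cQ$ satisfying one of \textup{(Q1)--(Q3)},
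\[
\norm{u-u^*}_B\le\beta\norm{u-\uh}_B\qquad\text{and}\qquad\lambda\eta\le\norm{u-\uh}_B\le C\Lambda\eta .
\]
One can take $\beta^2=1-\lambda^2/(C\Lambda)^2$. Under \textup{(Q1)} or \textup{(Q3)}, one can take $C=4C_\star$, and then no restriction on $h$ is needed in setting \textup{(S1)}.
\end{theorem}

\begin{proof}
Under (Q1) or (Q3), Theorem~\ref{thm:main} gives
\[
\norm{e}_B+\res\le C_\star\big(2\Lambda\eta+(\Lambda+1)\osc\big).
\]
Choose $h_0$ so that $C_\star(\Lambda+1)\varepsilon(h)\le1/2$ for $h\le h_0$. In setting (S1), $\varepsilon=0$ and this is no restriction. Lemma~\ref{lem:osc} then yields
\begin{equation}\label{final}
\norm{e}_B+\res\le C\Lambda\eta
\end{equation}
with $C=4C_\star$. Under (Q2), the same argument with Theorem~\ref{thm:exp} gives \eqref{final} with $C\Lambda=2C_1$. The lower bound and the saturation property now follow from \eqref{lower}.
\end{proof}

\begin{remark}
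If $\Sigma=\partial D$ and $Lh\le1$, then $C_\star$ depends only on $\gamma$. Under \textup{(Q1)} or \textup{(Q3)}, the unknown factor $(1-\beta^2)^{-1/2}(1-\kappa_2^2)^{-1/2}$ in \cite[Theorem~3.1]{BX} is then replaced by a constant that does not depend on the coefficient at all.
\end{remark}

\section{Adaptive algorithm}\label{sec:adapt}

We consider \cite[Algorithm~6.1]{BX}, with $e_{Y\cP}$ computed exactly. Fix $\theta\in(0,1]$. At step $k$, the algorithm computes the Galerkin solution $u^{(k)}$ and the estimators $e_{Y\cP}$ and $e_{X\cQ}=\sum_{\mu\in\cQ_k}e^{(\mu)}$, where $e^{(\mu)}\in X\otimes P_{\{\mu\}}$. It then selects $\mathcal{M}_k\subseteq\cQ_k$ by D\"orfler's criterion \cite{Dor}:
\[
\sum_{\mu\in\mathcal{M}_k}\norm{e^{(\mu)}}_{B_0}^2\ge\theta\norm{e_{X\cQ}}_{B_0}^2 .
\]
If $\norm{e_{Y\cP}}_{B_0}^2$ is at least as large as the left-hand side, the mesh is refined uniformly. Otherwise $\mathcal{M}_k$ is added to $\cP_k$.

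\begin{theorem}\label{thm:conv}
Assume \eqref{bound} and \eqref{lip}, and fix a mesh for which $\Sigma$ is a union of edges. Start the algorithm from a sufficiently fine uniform refinement of this mesh and from any $\cP_0\ni0$. If each $\cQ_k$ satisfies one of \textup{(Q1)--(Q3)}, then, with $C$ from Theorem~\ref{thm:sat},
\[
\norm{u-u^{(k+1)}}_B^2\le\Big(1-\frac{\theta}{1+\theta}\,\frac{\lambda^2}{C^2\Lambda^2}\Big)\norm{u-u^{(k)}}_B^2\qquad\forall k\ge0 .
\]
\end{theorem}

\begin{proof}
The meshes are admissible and satisfy (S2) with a common $\gamma$, so Theorem~\ref{thm:sat} applies at every step. Let $v=e_{Y\cP}$ at a spatial step and $v=\sum_{\mu\in\mathcal{M}_k}e^{(\mu)}$ at a parametric step. In both cases $\eta^2\le(1+\theta^{-1})\norm{v}_{B_0}^2$. Since $v$ belongs to the next Galerkin space,
\[
\norm{v}_{B_0}^2=R(v)=B(u^{(k+1)}-u^{(k)},v).
\]
Hence $\norm{u^{(k+1)}-u^{(k)}}_B\ge\lambda\norm{v}_{B_0}$. The claim follows from Galerkin orthogonality and $\norm{u-u^{(k)}}_B\le C\Lambda\eta$.
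\end{proof}

The theorem applies to the detail index sets of \cite{BX} for polynomial coefficients. By Remark~\ref{rem:heur}, it also applies to them for the log-affine coefficients in (Q2) if $\cP_0\supseteq\cP_{M,2}$.

\begin{remark}
Under \textup{(Q1)} or \textup{(Q3)}, one may start from the second uniform refinement, provided that the mesh is also refined whenever $\osc>\eta$. By Lemma~\ref{lem:osc} and \eqref{final}, this happens only while $h$ exceeds a fixed threshold, and hence a bounded number of times. At all other steps, Theorem~\ref{thm:main} bounds the error by a fixed multiple of $\eta$, and the proof above gives a contraction.
\end{remark}

\begin{remark}
For $M=\infty$, rule \textup{(Q3)} cannot be replaced by the detail index sets of \cite{BPRR}, which activate one new parameter at a time. Let $f=1$, let $\pi$ be uniform, and let $T=1+\frac12\sum_mm^{-2}y_m$. If $\uh$ does not depend on $y_m$, then $R(y_m\uh)=-\norm{\uh}_V^2/(6m^2)$. Since $\norm{u}_B\le\norm{e}_B+\norm{\uh}_B$, it follows that $\norm{e}_B\ge cm^{-2}$ with a fixed $c>0$. Starting from $\cP_0=\{0\}$, the error after $k$ steps is therefore at least $c(k+1)^{-2}$. By \cite[Theorem~8]{BPRR}, the algorithms with D\"orfler marking in that paper converge linearly if \eqref{sat} holds at every step with a fixed $\beta<1$. For this coefficient, that hypothesis thus fails along every run.
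\end{remark}

\section{Concluding remarks}

For piecewise Lipschitz coefficients, the saturation property behind hierarchical error estimation in the sGFEM can be proved, with a constant that is uniform in the polynomial space. It requires a mesh that is fine enough for the data and a detail index set adapted to the coefficient. The counterexamples show that neither requirement can be dropped. The mixed space $Y\otimes P_\cQ$ is redundant when the discontinuities are a few elements apart, but not when the coefficient jumps across every edge.

Our analysis is limited to lowest-order elements in two dimensions and to a single mesh for all polynomial components. It does not cover the multilevel spaces of \cite{BPR21,BPR22}. The threshold $h_0$ in Theorem~\ref{thm:sat} depends on the data and is not explicit, whereas Theorem~\ref{thm:main} and Corollary~\ref{cor:rough} need no such threshold.

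\appendix
\section{Orthogonal polynomials for exponential weights}\label{app}

\begin{lemma}\label{lem:K}
Let $M<\infty$ and $A>0$, and let $\cS\subset\mathbb{N}_0^M$ be finite, nonempty and downward closed. For $t\in\mathbb{R}^M$ with $|t|_1\le A$, there are linear operators $\cK(t)\colon H\to P_{\cS+\cP_{M,1}}$ such that
\begin{equation}\label{Kprop}
\ip{e^{t\cdot y}(v-\cK(t)v)}{p}_\pi=0,\qquad\ip{v-\cK(t)v}{1}_\pi=0\qquad\forall v\in H,\ \forall p\in P_\cS .
\end{equation}
Moreover, $\norm{\cK(t)}\le C_A$ and $\norm{\cK(t)-\cK(t')}\le C_A|t-t'|_1$ in the operator norm on $H$, where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (one variable).} Fix $m$ and $t\in[-A,A]$. Let $q_n(t,\cdot)$ be the orthonormal polynomials for the measure $e^{ty}d\pi_m(y)$, with leading coefficients $k_n>0$. They depend analytically on $t$ and have simple zeros in $(-1,1)$. They satisfy the three-term recurrence
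\[
yq_n=b_{n+1}q_{n+1}+d_nq_n+b_nq_{n-1},\qquad b_0=0,\quad 0<b_{n+1}=k_n/k_{n+1}\le1,\quad|d_n|\le1 .
\]
We differentiate the orthonormality relations in $t$ and use $\deg\partial_tq_n\le n$. This gives an identity familiar from the Toda lattice \cite{Mos}:
\begin{equation}\label{toda}
\partial_tq_n=-\tfrac12d_nq_n-b_nq_{n-1}.
\end{equation}

Let $\psi_n(t)=\int q_n\,d\pi_m=\int e^{-ty}q_n\,e^{ty}d\pi_m$. Interpolate $e^{-ty}$ at the zeros of $q_n$. The interpolant is orthogonal to $q_n$, and the remainder is $(-t)^ne^{-t\tilde y}q_n(y)/(n!\,k_n)$ for some $\tilde y=\tilde y(y)\in[-1,1]$. Hence
\[
\psi_n(t)=\frac{(-t)^n}{n!\,k_n}\,\vartheta_n,\qquad e^{-A}\le\vartheta_n\le e^A .
\]
The ratio $s_n=\psi_{n+1}/\psi_n$ therefore extends analytically to $t=0$, and
\[
e^{-2A}\frac{b_{n+1}|t|}{n+1}\le|s_n(t)|\le e^{2A}\frac{b_{n+1}|t|}{n+1}.
\]
By \eqref{toda}, $\psi_n'=-\frac12d_n\psi_n-b_n\psi_{n-1}$. For $t\ne0$, it follows that
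\[
s_n'=\tfrac12(d_n-d_{n+1})s_n-b_{n+1}+b_ns_n/s_{n-1},
\]
where the last term is absent for $n=0$. With $c=1+Ae^{2A}+e^{4A}$, we conclude that
\begin{equation}\label{sn}
|s_n(t)|\le\frac{c|t|}{n+1},\qquad|s_n'(t)|\le c\qquad\text{for }|t|\le A .
\end{equation}

\textbf{Step 2 (change of basis).} Now let $t\in\mathbb{R}^M$ with $|t|_1\le A$. We mark the quantities of Step~1 with the superscript $m$. The products $q_\nu(t,y)=\prod_mq^m_{\nu_m}(t_m,y_m)$ form an orthonormal basis of $L^2(e^{t\cdot y}d\pi)$. Over any downward closed index set, they span the same space as the $p_\nu$.

Define $U(t)\colon\ell^2(\mathbb{N}_0^M)\to H$ by $U(t)(v_\nu)_\nu=\sum_\nu v_\nu q_\nu(t,\cdot)$. Then $\norm{U(t)^{\pm1}}\le e^{A/2}$. By \eqref{toda}, $\partial_{t_m}U(t)$ is bounded by $\frac32e^{A/2}$ on finitely supported sequences. By density, $U$ is Lipschitz with respect to $|\cdot|_1$, with a constant depending only on $A$. The same then holds for $U^{-1}$.

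\textbf{Step 3 (construction).} For each $\nu\notin\cS$, fix a minimal element $\mu(\nu)$ of $\mathbb{N}_0^M\setminus\cS$ with $\mu(\nu)\le\nu$. By minimality, $\mu(\nu)\in\cS+\cP_{M,1}$. Put
\[
\sigma_\nu(t)=\prod_{m=1}^M\ \prod_{n=\mu(\nu)_m}^{\nu_m-1}s_n^m(t_m),\qquad\text{so that}\qquad\int_\Gamma q_\nu\,d\pi=\sigma_\nu(t)\int_\Gamma q_{\mu(\nu)}\,d\pi .
\]
Let $Z(t)$ be the matrix that fixes the unit sequence $\epsilon_\nu$ for $\nu\in\cS$ and maps $\epsilon_\nu$ to $\sigma_\nu(t)\epsilon_{\mu(\nu)}$ for $\nu\notin\cS$. With $\kappa=\nu-\mu(\nu)$, \eqref{sn} gives
\[
|\sigma_\nu|\le\prod_m\frac{(c|t_m|)^{\kappa_m}}{\kappa_m!},\qquad
|\partial_{t_l}\sigma_\nu|\le c\,\kappa_l\,\frac{(c|t_l|)^{\kappa_l-1}}{(\kappa_l-1)!}\prod_{m\ne l}\frac{(c|t_m|)^{\kappa_m}}{\kappa_m!},
\]
where the second bound is zero if $\kappa_l=0$. Within one row of $Z$, different entries have different $\kappa$. Summing over $\kappa$ bounds the absolute row sums of $Z$ by $e^{cA}$ and those of $\partial_{t_l}Z$ by $c(1+cA)e^{cA}$. Each column has at most one nonzero entry, so the same numbers bound the operator norms on $\ell^2$.

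Hence $\cK(t)=U(t)Z(t)U(t)^{-1}$ satisfies the two norm bounds. Its range lies in $P_{\cS+\cP_{M,1}}$, because this index set is downward closed. Finally, $q_\nu-\cK(t)q_\nu$ is zero for $\nu\in\cS$ and equals $q_\nu-\sigma_\nu q_{\mu(\nu)}$ otherwise. This function has zero mean with respect to $\pi$, and it is orthogonal to $P_\cS$ in $L^2(e^{t\cdot y}d\pi)$. Thus \eqref{Kprop} holds for every $v=q_\nu$, and by continuity for all $v\in H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEEV} M.~Bachmayr, M.~Eigel, H.~Eisenmann, and I.~Voulis, \emph{A convergent adaptive finite element stochastic Galerkin method based on multilevel expansions of random fields}, preprint, 2024.

\bibitem{BEV} M.~Bachmayr, H.~Eisenmann, and I.~Voulis, \emph{Adaptive stochastic Galerkin finite element methods: Optimality and non-affine coefficients}, arXiv:2503.18704, 2025.

\bibitem{BBFP} A.~Bespalov, M.~Brunner, A.~Freiszlinger, and D.~Praetorius, \emph{Convergence of an adaptive multilevel stochastic Galerkin FEM driven by a residual-based error estimator}, arXiv:2611.13145, 2026.

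\bibitem{BPS} A.~Bespalov, C.~E. Powell, and D.~Silvester, \emph{Energy norm a posteriori error estimation for parametric operator equations}, SIAM J. Sci. Comput., 36 (2014), pp.~A339--A363.

\bibitem{BPRR} A.~Bespalov, D.~Praetorius, L.~Rocchi, and M.~Ruggeri, \emph{Convergence of adaptive stochastic Galerkin FEM}, SIAM J. Numer. Anal., 57 (2019), pp.~2359--2382.

\bibitem{BPR21} A.~Bespalov, D.~Praetorius, and M.~Ruggeri, \emph{Two-level a posteriori error estimation for adaptive multilevel stochastic Galerkin finite element method}, SIAM/ASA J. Uncertain. Quantif., 9 (2021), pp.~1184--1216.

\bibitem{BPR22} A.~Bespalov, D.~Praetorius, and M.~Ruggeri, \emph{Convergence and rate optimality of adaptive multilevel stochastic Galerkin FEM}, IMA J. Numer. Anal., 42 (2022), pp.~2190--2213.

\bibitem{BS} A.~Bespalov and D.~Silvester, \emph{Efficient adaptive stochastic Galerkin methods for parametric operator equations}, SIAM J. Sci. Comput., 38 (2016), pp.~A2118--A2140.

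\bibitem{BX} A.~Bespalov and F.~Xu, \emph{A posteriori error estimation and adaptivity in stochastic Galerkin FEM for parametric elliptic PDEs: beyond the affine case}, arXiv:1903.06520, 2019.

\bibitem{BEK} F.~A. Bornemann, B.~Erdmann, and R.~Kornhuber, \emph{A posteriori error estimates for elliptic problems in two and three space dimensions}, SIAM J. Numer. Anal., 33 (1996), pp.~1188--1204.

\bibitem{CGG} C.~Carstensen, D.~Gallistl, and J.~Gedicke, \emph{Justification of the saturation assumption}, Numer. Math., 134 (2016), pp.~1--25.

\bibitem{Dor} W.~D\"orfler, \emph{A convergent adaptive algorithm for Poisson's equation}, SIAM J. Numer. Anal., 33 (1996), pp.~1106--1124.

\bibitem{DN} W.~D\"orfler and R.~H. Nochetto, \emph{Small data oscillation implies the saturation assumption}, Numer. Math., 91 (2002), pp.~1--12.

\bibitem{EGSZ} M.~Eigel, C.~J. Gittelson, C.~Schwab, and E.~Zander, \emph{Adaptive stochastic Galerkin FEM}, Comput. Methods Appl. Mech. Engrg., 270 (2014), pp.~247--269.

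\bibitem{EH} M.~Eigel and N.~Hegemann, \emph{On the convergence of adaptive Galerkin FEM for parametric PDEs with lognormal coefficients}, arXiv:2302.02839, 2023.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gri} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Mos} J.~Moser, \emph{Finitely many mass points on the line under the influence of an exponential potential---an integrable system}, in Dynamical Systems, Theory and Applications, Lecture Notes in Phys. 38, Springer, 1975, pp.~467--497.

\bibitem{UEE} E.~Ullmann, H.~C. Elman, and O.~G. Ernst, \emph{Efficient iterative solvers for stochastic Galerkin discretizations of log-transformed random diffusion problems}, SIAM J. Sci. Comput., 34 (2012), pp.~A659--A682.

\bibitem{Ver} R.~Verf\"urth, \emph{A Posteriori Error Estimation Techniques for Finite Element Methods}, Oxford University Press, 2013.

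\end{thebibliography}

\end{document}
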